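\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ci}{\bullet}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\flags}{\mathcal{F}l_n}

\begin{document}

\title[The permutation array of a Schubert problem]{The permutation array
of a Schubert problem, \\ one column at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billey and Vakil showed that all solutions of a general zero-dimensional
Schubert problem in the flag manifold have the same permutation array,
that its rank table obeys a recurrence, and that the array yields
equations for the solutions. We give a short proof, for any number of
flags and in any characteristic. Each entry of the rank table is the
least nullity of a matrix whose columns vary freely in nested subspaces,
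and choosing the columns greedily gives a closed formula for it. We then
show that $n-1$ rank conditions on suitably normalized vectors form a
polynomial system with exactly one solution for each flag sought.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Four general lines in projective three-space have two common
transversals. Cohomology predicts this number, but to find the
transversals one needs equations. The corresponding task in the manifold
$\flags$ of complete flags in $K^n$ is to find the points of
\begin{equation}\label{e:X}
X=X_{w^1}(E^1_\ci)\cap\dots\cap X_{w^d}(E^d_\ci),
\qquad \sum_i \ell(w^i)=\binom n2,
\end{equation}
for general flags $E^1_\ci,\dots,E^d_\ci$. (\emph{The characteristic of $K$
is arbitrary.} Solutions are sought over the algebraic closure, and
extending scalars does not change dimensions of intersections, so we take
$K$ algebraically closed.)

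The conditions in \eqref{e:X} say how a solution $F_\ci$ meets each
$E^i_\ci$ separately. The main theorem of Billey and Vakil
\cite[Thm.~5.1, Lemma~5.3, Thm.~5.4]{BV} says that they determine how all
$d+1$ flags meet. These intersection dimensions are recorded by a single
permutation array $P$, in the sense of Eriksson and Linusson
\cite{EL1,EL2}, and can be computed by a recurrence. Moreover, equations
for $X$ can be written down from $P$ and one vector on each line
$E^1_{y_1}\cap\dots\cap E^d_{y_d}$. The theorem is used in \cite{AB} and
surveyed in \cite{BGP}.

Our goal is a simpler proof of the whole statement. In \cite{BV} the table
is built recursively in both the number of flags and the dimension of
$F_j$. Each step requires certain subspaces of $F_j$ to be in general
position, which is delicate because $F_\ci$ depends on the $E^i_\ci$. Here
all $d$ flags are put into one matrix with independent entries. Its
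nullity gives a closed formula for the table, from which uniqueness, the
recurrence and the vanishing criterion of \cite{BV} follow together. The
equations in \cite{BV} come from running the Eriksson--Linusson downsizing
algorithm, imposing rank conditions throughout each resulting array, and
screening out degenerate solutions. Here a normalization rules out
degenerate solutions in advance, and one rank condition for each $F_j$
suffices. We assume only basic facts about dimension and about a single
Schubert variety, and no theorem on permutation arrays.

Several ingredients are known. The dimension count proving
Theorem~\ref{t:table} is the one behind Kleiman's theorem \cite{Kl}. Our
comparisons and numbering refer to the arXiv version of \cite{BV}. As we
recall it, the printed version, which we have not been able to consult,
obtains uniqueness by such a count on an irreducible incidence variety and
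then finds the table by a separate inductive procedure. We claim no
novelty for that count. The rank computation in Lemma~\ref{l:columns} is
an easy case of the classical description of generic rank by matchings
\cite{Ed}. Auxiliary coefficients that are uniquely determined by the
solution flag also occur in the lifted formulation of Hein and Sottile
\cite{HS}.

Sections~\ref{s:flags} and~\ref{s:arrays} set up Schubert varieties and
permutation arrays. The theorem is proved in Section~\ref{s:main}, and
Section~\ref{s:example} works through a triple intersection.

\section{Flags and Schubert varieties}\label{s:flags}

We use the conventions of \cite{BV}. Put $N=\binom n2=\dim\flags$ and
$[n]=\{1,\dots,n\}$. Identify a permutation $w$ with the matrix whose
$k$th column has its $1$ in row $w(n+1-k)$, and let $r_w(a,j)$ be the
number of $1$'s in the first $a$ rows and first $j$ columns. Then
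\[
X_w(E_\ci)=\{F_\ci : \dim(E_a\cap F_j)\ge r_w(a,j)\text{ for all }a,j\}.
\]
Let $S_\ci$ be the standard flag and $B$ the group of invertible upper
triangular matrices. Exchanging the roles of the two flags, we see that
\[
\Omega_w=\{E_\ci : S_\ci\in X_w(E_\ci)\}
\]
is also a Schubert variety. It is irreducible of dimension $N-\ell(w)$,
where $\ell(w)$ is the number of inversions, and the cell
$\Omega^o_w=\{(wb)^{-1}S_\ci : b\in B\}$ is open and dense in it
\cite[\S\S10.2, 10.5]{Fu}. Note that the $a$th subspace of
$(wb)^{-1}S_\ci$ is the kernel of the last $n-a$ rows of $wb$.

Given flags $E^1_\ci,\dots,E^d_\ci$ and $x\in[n]^d$, write
\[
E_x=E^1_{x_1}\cap\dots\cap E^d_{x_d},\qquad m(x)=n-\sum_i(n-x_i).
\]
For general flags, $E_x$ is cut out by $\sum_i(n-x_i)$ general linear
forms, so
\begin{equation}\label{e:transverse}
\dim E_x=\max(0,m(x)).
\end{equation}

\section{Permutation arrays and levels}\label{s:arrays}

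Order $[n]^e$ coordinatewise by $\preceq$. For a set $P\subset[n]^e$ of
\emph{dots}, put $P[z]=\{p\in P: p\preceq z\}$. A dot $p$ is
\emph{redundant} if some other dot $q\preceq p$ has $q_k=p_k$ for some $k$.
We call $P$ a \emph{permutation array} if it has no redundant dots, if for
each $z$ the number $\rk\,P[z]$ of distinct $i$th coordinates in $P[z]$ is
independent of $i$, and if $\rk\,P[n,\dots,n]=n$.

The \emph{level} of a nonzero vector $u$ with respect to a flag $G_\ci$ is
the least $a$ with $u\in G_a$. Vectors of distinct levels are linearly
independent. The levels occurring in a subspace $W$ are the $a$ at which
$\dim(W\cap G_a)$ jumps, so there are exactly $\dim W$ of them.

The next lemma is due to Eriksson and Linusson (\cite[Prop.~4.1]{EL1},
\cite[Thm.~3.1]{EL2}). We include a proof for completeness.

\begin{lemma}\label{l:EL}
For any flags $G^1_\ci,\dots,G^e_\ci$ there is a unique permutation array
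$P$ with $\rk\,P[z]=\dim G_z$ for all $z\in[n]^e$. The $i$th coordinates
of the dots of $P[z]$ are the $G^i$-levels occurring in $G_z$.
\end{lemma}

\begin{proof}
For $u\ne0$ let $p(u)\in[n]^e$ list the $e$ levels of $u$, so that
$u\in G_z$ if and only if $p(u)\preceq z$. Let $P$ consist of the
nonredundant dots of $\{p(u):u\neq 0\}$. Suppose the $G^i$-level $a$ occurs
in $G_z$, and take $u\in G_z$ of that level with $p(u)$ minimal. If
$p(u')\prec p(u)$ had the same $k$th coordinate as $p(u)$, then $u'$ would
have $G^i$-level less than $a$, by minimality. A suitable $u-cu'$ would
then have $G^i$-level $a$, a smaller $G^k$-level than $u$, and no level
larger than that of $u$. This contradicts minimality, so $p(u)\in P[z]$.
The last assertion follows, and hence $P$ is a permutation array with the
required ranks.

In any permutation array the dots with last coordinate $j$ are pairwise
incomparable. They are therefore the $(x,j)$ with $x$ minimal subject to
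$\rk\,P[x,j]>\rk\,P[x,j-1]$, where $\rk\,P[x,0]=0$. So the ranks determine
the array.
\end{proof}

\section{Solving Schubert problems}\label{s:main}

Fix $w^1,\dots,w^d$ as in \eqref{e:X} and write $r_i=r_{w^i}$. For
$x\in[n]^d$ and $0\le j\le n$ define
\[
\delta(x,j)=j-\sum_{i=1}^d\bigl(j-r_i(x_i,j)\bigr),
\qquad
\rho(x,j)=\max_{0\le k\le j}\delta(x,k).
\]
Thus $\delta(x,j)$ is the dimension one would predict for $E_x\cap F_j$ by
adding codimensions inside $F_j$. We have $\delta(x,0)=0$ and
$\delta(x,n)=m(x)$, and
\begin{equation}\label{e:margin}
\rho(x,j)=r_i(x_i,j)\quad\text{if $x_h=n$ for all $h\ne i$.}
\end{equation}

\begin{theorem}\label{t:table}
For $(E^1_\ci,\dots,E^d_\ci)$ in a dense open subset of $\flags^d$, a flag
$F_\ci$ lies in $X$ if and only if
\begin{equation}\label{e:table}
\dim(E_x\cap F_j)=\rho(x,j)\quad\text{for all }x\in[n]^d,\ j\in[n].
\end{equation}
Consequently, if $X$ is nonempty, there is a unique permutation array
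$P\subset[n]^{d+1}$ with $\rk\,P[x,j]=\dim(E_x\cap F_j)$ for all $x$, $j$
and all $F_\ci\in X$. Its rank table is $\rho$, and $X$ is the fiber
permutation array variety of $P$, that is, the set of all $F_\ci$ with
these intersection dimensions.
\end{theorem}

The recurrence and the vanishing criterion of
\cite[Lemma~5.3, Cor.~5.2]{BV} follow at once.

\begin{corollary}\label{c:recurrence}
Let the flags $E^i_\ci$ be general.
\begin{enumerate}
\item[(i)] If $F_\ci\in X$, and $x'$ is obtained from $x$ by changing
$x_s$ to $n$, then $\dim(E_x\cap F_j)$ is the larger of
\[
\dim(E_x\cap F_{j-1})\quad\text{and}\quad
\dim(E^s_{x_s}\cap F_j)+\dim(E_{x'}\cap F_j)-j.
\]
\item[(ii)] If $\rho(x,n)\ne\max(0,m(x))$ for some $x$, then $X$ is empty.
\end{enumerate}
\end{corollary}

\begin{proof}
Both numbers in (i) are lower bounds by linear algebra. The first equals
$\rho(x,j-1)$ and the second is at least
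$r_s(x_s,j)+\delta(x',j)-j=\delta(x,j)$, so the larger is at least
$\rho(x,j)$. For (ii), compare \eqref{e:table} at $j=n$ with
\eqref{e:transverse}.
\end{proof}

To prove the theorem we hold the solution fixed and move the given flags.
Let $\Omega=\prod_i\Omega_{w^i}$ be the set of $d$-tuples for which
$S_\ci$ is a solution. It is irreducible of dimension
$\sum_i(N-\ell(w^i))=(d-1)N$.

\begin{lemma}\label{l:columns}
On a dense open subset of $\Omega$ we have $\dim(E_x\cap S_j)=\rho(x,j)$
for all $x$ and $j$.
\end{lemma}

\begin{proof}
Fix $x$. For upper triangular matrices $b^1,\dots,b^d$, possibly singular,
stack the last $n-x_i$ rows of $w^ib^i$, for $i=1,\dots,d$, into a matrix
$M$. Let $\nu_j$ be the nullity of the first $j$ columns of $M$, with
$\nu_0=0$. When the $b^i$ are invertible and
$E^i_\ci=(w^ib^i)^{-1}S_\ci$, we have $\ker M=E_x$, and so
$\nu_j=\dim(E_x\cap S_j)$.

Column $j$ of $w^ib^i$ is an arbitrary combination of the first $j$ columns
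of $w^i$, and $j-r_i(x_i,j)$ of those have their $1$ in the last $n-x_i$
rows. Hence the columns of $M$ range independently over coordinate
subspaces
\[
C_1\subseteq C_2\subseteq\dots\subseteq C_n,\qquad \dim C_j=j-\delta(x,j).
\]
Since the first $j$ columns lie in $C_j$,
\[
\nu_j\ge\max\bigl(\nu_{j-1},\,\delta(x,j)\bigr).
\]
Choose the columns from left to right, taking column $j$ outside the span
of the earlier ones whenever possible. If it is possible, then
$\nu_j=\nu_{j-1}$. If not, the earlier columns span $C_j$, and
$\nu_j=\delta(x,j)$. So the least value of $\nu_j$ is $\rho(x,j)$.

Least nullity is an open condition on the vector space of tuples $(b^i)$,
so it is also attained with every $b^i$ invertible. Thus
$\dim(E_x\cap S_j)$ has minimum $\rho(x,j)$ on $\prod_i\Omega^o_{w^i}$, and
by semicontinuity it takes this value on a nonempty open subset.
Intersect these finitely many dense open subsets of $\Omega$.
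\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:table}]
Let $Y\subset\Omega$ be the complement of the open set in
Lemma~\ref{l:columns}, so $\dim Y<(d-1)N$. By Gaussian elimination, every
flag is $gS_\ci$ for some $g$ in the $N$-dimensional variety $\Gamma$ of
lower unitriangular matrices with permuted rows. As
$\dim(\Gamma\times Y)<dN$, the set $\Gamma\cdot Y$ is not dense in
$\flags^d$. Take $E=(E^1_\ci,\dots,E^d_\ci)$ outside its closure. If
$F_\ci=gS_\ci$ lies in $X$, with $g\in\Gamma$, then $g^{-1}E$ lies in
$\Omega$ but not in $Y$, which gives \eqref{e:table}. Conversely,
\eqref{e:table} implies $F_\ci\in X$ by \eqref{e:margin}. Finally,
Lemma~\ref{l:EL} converts the table \eqref{e:table} into the unique array
$P$.
\end{proof}

We turn to the equations. Assume that $X$ is nonempty and that the flags
are general, so that \eqref{e:transverse} and Theorem~\ref{t:table} hold.
We take $d\ge2$, since $X=\{E^1_\ci\}$ when $d=1$. From now on, levels
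refer to $E^1_\ci$.

As in \cite{BV}, choose a nonzero vector $v_y$ on each line $E_y$, where
$m(y)=1$. By \eqref{e:transverse} its level is exactly $y_1$. For
$m(x)>0$ and $x_1-m(x)<a\le x_1$, put
\[
v_{x,a}=v_y,\qquad y=(a,\ x_1+x_2+1-m(x)-a,\ x_3,\dots,x_d).
\]
Here $m(y)=1$ and $y\preceq x$, and the entries of $y$ are positive because
$m(x)\le\min(x_1,x_2)$. The $m(x)$ vectors $v_{x,a}$ have distinct levels
$a$, so they form a basis of $E_x$.

Let $p=(x,j)$ be a dot of $P$ with $j<n$. Then $\rk\,P[p]>0$, so $E_x\ne0$.
Let $L_p$ be the set of first coordinates of the dots of $P[p]$, and
introduce unknowns $c_{p,a}$ by setting
\begin{equation}\label{e:vectors}
u_p=v_{x,x_1}+\sum_{\substack{x_1-m(x)<a<x_1\\ a\notin L_p}}
c_{p,a}\,v_{x,a}.
\end{equation}
Whatever values the unknowns take, $u_p$ lies in $E_x$ and has level
$x_1$. Let $U_j$ be the matrix whose rows are the $u_p$ with
$p_{d+1}\le j$. It is built from $P$ and the $v_y$ alone.

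\begin{theorem}\label{t:equations}
The solutions of the polynomial system
\begin{equation}\label{e:system}
\text{all $(j+1)\times(j+1)$ minors of $U_j$ vanish}\qquad(1\le j<n)
\end{equation}
are in bijection with $X$. A solution corresponds to the flag in which
$F_j$ is the row span of $U_j$.
\end{theorem}

\begin{proof}
Take a solution, and let $F_j$ be the row span of $U_j$, with $F_n=K^n$.
For $j<n$, the vectors $u_p$ with $p\in P[x,j]$ lie in $E_x\cap F_j$ and
have $\rk\,P[x,j]$ distinct levels. Hence
\[
\dim(E_x\cap F_j)\ge\rho(x,j).
\]
For $x=(n,\dots,n)$ this says $\dim F_j\ge j$, and \eqref{e:system} gives
the reverse inequality. So $F_\ci$ is a complete flag, and it lies in $X$
by \eqref{e:margin}.

Conversely, let $F_\ci\in X$, and let $p=(x,j)$ be a dot with $j<n$. By
Lemma~\ref{l:EL}, $L_p$ is the set of levels of $E_x\cap F_j$. Consider the
map $E_x\cap F_j\to K^{L_p}$ recording the coefficients of the $v_{x,a}$
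with $a\in L_p$. It is injective, because a nonzero vector has a nonzero
coefficient at its own level, and so it is bijective by dimension. As
$x_1\in L_p$, exactly one vector of the form \eqref{e:vectors} lies in
$F_j$. Choosing this vector for every $p$ solves \eqref{e:system}, and
gives the only solution whose flag is $F_\ci$.
\end{proof}

\emph{Remark.} By \eqref{e:table}, at any solution the vectors $u_p$ with
$p\in P[x,j]$ span a space of dimension exactly $\rk\,P[x,j]$, for all $x$
and all $j<n$. Rank conditions on the other principal subarrays, like
those imposed in \cite{BV}, therefore hold automatically.

\section{An example: A triple intersection}\label{s:example}

We illustrate the equations on \cite[Example~6.1]{BV}, where $n=4$ and the
permutations are $(1,3,2,4)$, $(3,2,1,4)$ and $(1,3,4,2)$. Identify
$\mathbb{C}^4$ with the polynomials in $t$ of degree at most $3$. Let
$E^1_a$ consist of those of degree less than $a$, let $E^2_b$ consist of
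the multiples of $t^{4-b}$, and let $E^3_c$ consist of the multiples of
$(1+t)^{4-c}$. We may take $v_{(a,b,c)}=t^{4-b}(1+t)^{4-c}$ for $a+b+c=9$.

The dots $(x,j)$ are given by the minimal $x$ with
$\rho(x,j)>\rho(x,j-1)$. There are six with $j<4$, and \eqref{e:vectors}
involves three unknowns:
\[
\begin{array}{c|l@{\qquad\quad}c|l}
p & u_p & p & u_p\\ \hline
(4,4,2,1) & (t+\alpha)(1+t)^2 & (4,2,3,3) & t^2(1+t)\\
(4,1,4,2) & t^3 & (3,2,4,3) & t^2\\
(2,4,4,2) & t+\beta & (3,4,3,3) & (t+\gamma)(1+t)
\end{array}
\]
The condition on $U_1$ is vacuous. The condition on $U_2$ says that
\[
t^3+(2+\alpha)t^2+(1+2\alpha)t+\alpha
\]
lies in the span of $t^3$ and $t+\beta$, so $\alpha=-2$ and $\beta=2/3$.
The condition on $U_3$ then says that $(1+\gamma)t+\gamma$ is a multiple of
$t+2/3$, so $\gamma=2$. We obtain the single flag
\[
F_\ci=\langle\, t^3-3t-2,\ t^3,\ t^2,\ 1\,\rangle,
\]
which is the one found by Billey and Vakil.

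\end{document}
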